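\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fthm}{Theorem}
\renewcommand{\thefthm}{\Alph{fthm}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\A}{\mathbb A}\newcommand{\bK}{\mathbb K}\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}\newcommand{\bO}{\mathbb O}\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}\newcommand{\cR}{\mathcal R}\newcommand{\tI}{\mathtt I}
\newcommand{\sB}{\mathscr B}\newcommand{\sQ}{\mathscr Q}\newcommand{\sZ}{\mathscr Z}
\newcommand{\sM}{\mathscr M}\newcommand{\sS}{\mathscr S}\newcommand{\sG}{\mathscr G}
\newcommand{\sU}{\mathscr U}\newcommand{\sN}{\mathscr N}\newcommand{\gS}{\mathfrak S}
\newcommand{\al}{\alpha}\newcommand{\la}{\lambda}\newcommand{\bv}{\mathbf v}
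\newcommand{\bm}{\mathbf m}\newcommand{\ev}{\mathtt{ev}}\newcommand{\DP}{\mathrm{DP}}
\newcommand{\Res}{\mathrm{Res}}\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\wt}{\widetilde}

\title{Frobenius splitting and normality of semi-infinite\\ Richardson varieties of Kac--Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Kato's theorem on the Richardson varieties of semi-infinite flag manifolds from simple algebraic groups to all Kac--Moody groups, in every characteristic. We work with a canonical affine modification of the space of Drinfeld--Pl\"ucker data, which changes nothing in Kato's setting. Its Richardson varieties are of finite type, reduced, irreducible, normal and Cohen--Macaulay. They are compatibly Frobenius split and globally $F$-regular in positive characteristic, and have rational singularities in characteristic zero. In the symmetrizable case they are projective over affine varieties, and their dominant line bundles have no higher cohomology.
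\end{abstract}

\section*{Introduction}

Spaces of quasi-maps from $\P^1$ to a flag manifold are finite-dimensional models of the semi-infinite flag manifold \cite{FM99}. A Schubert condition at $0$ and an opposite one at $\infty$ cut out its Richardson varieties. For a simple algebraic group in characteristic $\neq2$, Kato \cite[Theorem B]{Kat21} proved that they are compatibly Frobenius split, reduced and weakly normal, and that they are irreducible and normal if the characteristic is zero or large. Results on rational singularities over $\mathbb C$ are in \cite{BF14,Kat18,Kat19}.

Quasi-maps to the thick flag manifold of a Kac--Moody group were studied by Braverman, Finkelberg and Gaitsgory \cite{BFG06}, who used them to construct Uhlenbeck spaces. Later work concentrated on based maps and zastava spaces. These are normal with rational singularities in affine type $A$ \cite{BF14}, and are closely related to Coulomb branches \cite{BFN19,NW,MW}. As far as we know, the Richardson varieties have not been treated outside finite type. This paper treats them for every generalized Cartan matrix.

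\medskip

Let $\bK$ be an algebraically closed field, and let $G$ be a Kac--Moody group over $\bK$ with Weyl group $W$ and simple coroots $\{\al_i^\vee\}_{i\in\tI}$. Its thick flag manifold $\sB$ contains Schubert cells $\bO^w$ of codimension $\ell(w)$ and opposite cells $\bO_v$ of dimension $\ell(v)$. For $\beta=\sum d_i\al_i^\vee$ with $d_i\ge0$, we put $|\beta|=\sum d_i$. Let $\sQ^\DP(\beta)$ be the reduced scheme of Drinfeld--Pl\"ucker data of degree $\beta$.

This scheme is unsuitable outside finite type: its zastava space is not Noetherian even in type $A_1^{(1)}$ (Remark \ref{example}). Let $\jmath:\sM(\beta)\hookrightarrow\sQ^\DP(\beta)$ be the open set of data for which no point of $\P^1$ carries defects of two different colors. We set
$$\sQ(\beta):=\mathbf{Spec}_{\sQ^\DP(\beta)}\ \jmath_*\cO_{\sM(\beta)}.$$

\begin{fthm}[$\doteq$ \S\ref{model} and Remark \ref{finite}]\label{A}
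The scheme $\sQ(\beta)$ is integral and normal. Moreover:
\begin{enumerate}
\item The map $\sQ(\beta)\to\sQ^\DP(\beta)$ is surjective, and is an isomorphism over $\sM(\beta)$;
\item Adding a defect of color $i$ at $c\in\P^1$ defines a closed immersion $m_{i,c}:\sQ(\beta)\to\sQ(\beta+\al_i^\vee)$;
\item If $G$ is a simple algebraic group and $\mathsf{char}\,\bK\ne2$, then $\sQ(\beta)=\sQ^\DP(\beta)$.
\end{enumerate}
\end{fthm}

Let $\sS^w$ and $\sS_v$ be the closures in $\sQ(\beta)$ of the sets of maps $\xi:\P^1\to\sB$ with $\xi(0)\in\bO^w$ and with $\xi(\infty)\in\bO_v$, respectively. We consider the scheme-theoretic intersection
$$\sQ(\beta,v,w):=\sS_v\cap\sS^w .$$
In the setting of Theorem \ref{A} 3), these are the Richardson varieties of \cite{Kat21}. Our main result is the following.

\begin{fthm}\label{B}
For every generalized Cartan matrix and every $\bK$, we have:
\begin{enumerate}
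\item $($Theorem {\rm\ref{split}}$)$ If $\mathsf{char}\,\bK>0$, the schemes $\sQ(\beta)$ have Frobenius splittings that are compatible with all $\sS^w$ and $\sS_v$, and that restrict to one another along $m_{i,0}$ and $m_{i,\infty}$;
\item $($Proposition {\rm\ref{irr}} and \S{\rm\ref{end}}$)$ Each nonempty $\sQ(\beta,v,w)$ is reduced, irreducible and quasi-projective, of dimension $2|\beta|+\ell(v)-\ell(w)$;
\item $($\S{\rm\ref{end}}$)$ It is normal and Cohen--Macaulay. It is globally $F$-regular if $\mathsf{char}\,\bK>0$, and has rational singularities if $\mathsf{char}\,\bK=0$.
\end{enumerate}
\end{fthm}

Outside finite type these varieties can carry nonconstant functions, so they need not be projective. The vanishing and surjectivity statements of \cite[Corollary C]{Kat21} nevertheless persist.

\begin{fthm}[$\doteq$ \S\ref{proper}]\label{C}
Assume that the Cartan matrix is symmetrizable. Then $\sQ(\beta,v,w)$ is projective over an affine variety. For each dominant weight $\la$ we have $H^{>0}(\sQ(\beta,v,w),\cO(\la))=0$, and the restriction map
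$$H^0(\sQ(\beta,v,w),\cO(\la))\longrightarrow H^0(\sQ(\beta,v',w'),\cO(\la))$$
is surjective whenever $v'\le v$ and $w\le w'$.
\end{fthm}

We do not know whether Theorem \ref{C} needs symmetrizability. We do not treat partial flag manifolds or the formal model of \cite[Theorem A]{Kat21}.

The splitting in \cite{Kat21} comes from the representation theory of the affinization of $G$, and is canonical for its Iwahori subgroups. Outside finite type this affinization is not a Kac--Moody group, so we use a different construction and assert no canonicity. We twist the splitting of $\sB$ from \cite{Kat20} by the trace map of a logarithmic volume form on the zastava space.

The main difficulty is that the locus of quasi-maps with a defect at a given point has extra components, which correspond to point instantons in affine type. We show that they are compatibly split (Proposition \ref{defect}). Descending induction then handles the condition at $0$. The condition at $\infty$ has infinite codimension and requires an additional limit argument.

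Our statements about the zastava space alone are preparatory, and follow known ideas. Factorization and the coordinates come from \cite{FM99,FKMM,BFG06}. Passing to an affinization is suggested in \cite{BFN19}. Proposition \ref{ring} is an elementary form of the monopole formula and the finite generation argument of \cite{BFN18}; compare \cite{NW,MW}. Coulomb branches are known to be Frobenius split \cite{Web} and to have symplectic singularities \cite{Bel}. Splitting along a boundary divisor is used for ordinary Richardson varieties in \cite{KS14}, and our limit argument follows the spirit of Mathieu's proof of the normality of Schubert varieties \cite{Mat88}.

Section 1 fixes notation. Section 2 constructs $\sQ(\beta)$, and Section 3 its splitting. Section 4 completes the proof of Theorem \ref{B}. Section 5 proves Theorem \ref{C} and Theorem \ref{A} 3).

\section{Preliminaries}

A variety is an integral separated scheme of finite type over $\bK$. Closed subsets carry their reduced structure unless stated otherwise. We write $Y_h$ for the non-vanishing locus of a section $h$ on $Y$.

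\subsection{Thick flag manifolds}\label{thick}

We recall facts from \cite{Kas89,Mat88,Mat89} and \cite[\S1]{Kat20}. Put $c_{ij}=-\langle\al_i^\vee,\al_j\rangle$ for $i\neq j$. Let $H$ be the maximal torus, chosen so that the simple roots are linearly independent. Let $\varpi_i$ be the fundamental weights, $\rho=\sum\varpi_i$, and $Q_+=\sum\Z_{\ge0}\al_i$. Dominant weights are the elements of $\sum\Z_{\ge0}\varpi_i$.

Let $L(\la)$ be the integrable highest weight (Weyl) module, $\widehat L_i$ the weight completion of $L(\varpi_i)$, and $\bv_i$ its highest weight vector. Then
$$\sB=\mathrm{Proj}\bigoplus_\la L(\la)^\vee\subset\prod_i\P(\widehat L_i).$$
The group $G$ is generated by $H$, the subgroups $SL(2,i)$ with Chevalley generators $\mathsf e_i,\mathsf f_i$, and the completed negative unipotent group $N^-$. The group $N^-$ is a projective limit of iterated central extensions of $\mathbb G_a$, and is an affine space, usually of infinite dimension. The stabilizer in $N^-$ of all $\bv_k$ with $k\ne i$ is $\exp(\bK\mathsf f_i)$. These objects are defined over $\Z$.

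For $u\in W$, let $o_u\in\sB$ be the corresponding $H$-fixed point. Let $\Delta_{u,i}\in L(\varpi_i)^\vee$ be the coordinate of weight $u\varpi_i$, and $\Delta_u=\prod_i\Delta_{u,i}$. The affine open sets $U_u=\{\Delta_u\ne0\}$ cover $\sB$, and $N_u=\dot uN^-\dot u^{-1}$ acts simply transitively on $U_u$. Multiplication gives isomorphisms
$$N_u^+\times N_u^-\cong N_u\cong N_u^-\times N_u^+,$$
where $N_u^-=N_u\cap N^-$, and $N_u^+$ is a product of $\ell(u)$ positive real root subgroups. We write $N^+$ for the group generated by all $N_u^+$.

The cells are $\bO^u=N_u^-o_u$ and $\bO_u=N_u^+o_u$. Their closures are $\sB^w=\bigsqcup_{u\ge w}\bO^u$ and $\sB_v=\bigsqcup_{u\le v}\bO_u$. We have $\sB^e=\sB$, $\sB^w\cap U_w=\bO^w$, $\sB_v\cap U_v=\bO_v$, and $\mathrm{div}\,\Delta_{e,i}=\sB^{s_i}$. The $\sB_v$ are normal projective varieties, and their union is dense in $\sB$.

Put $\Delta_u^j=\prod_{k\ne j}\Delta_{u,k}$. It depends only on $\{u,us_j\}$ up to a scalar. Comparing weights, we get
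\begin{equation}\label{partial}
\sB^w\cap\{\Delta_w^j\ne0\}=\bO^w\ \ (ws_j<w),\qquad \sB_v\cap\{\Delta_v^j\ne0\}=\bO_v\ \ (vs_j>v).
\end{equation}

The next lemma is a variant of the product decomposition of \cite{KWY}.

\begin{lem}\label{prod}
There is an isomorphism $U_u\cong\bO_u\times\bO^u$ under which the $N_u^+$-orbits are the $\bO_u\times\{*\}$ and the $N_u^-$-orbits are the $\{*\}\times\bO^u$. If $f:Y\to\sB$ is $N^+$-equivariant, then:
\begin{enumerate}
\item We have $f^{-1}(U_u)\cong\bO_u\times f^{-1}(\bO^u)$. Here $N^+$-stable subsets of $Y$ come from the second factor, and preimages of $N^-$-stable subsets of $\sB$ come from the first;
\item If $Y$ is irreducible and $Y'\subset Y$ is dense, open and $N^+$-stable, then $f^{-1}(\sB^w)$ is empty or irreducible of codimension $\ell(w)$, and $Y'\cap f^{-1}(\bO^w)$ is dense in it.
\end{enumerate}
Apart from the codimension, the same holds after exchanging $N^+$ with $N^-$ and upper with lower indices.
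\end{lem}

\begin{proof}
The map $N_u\to(N_u^-\backslash N_u)\times(N_u^+\backslash N_u)$ is an isomorphism, because $xa=yb$ has a unique solution $(x,y)\in N_u^-\times N_u^+$ for given $a,b$. This gives the first assertion. Part 1) follows from $f^{-1}(U_u)=U_u\times_{\bO^u}f^{-1}(\bO^u)$.

In 2), the scheme $f^{-1}(\bO^w)$ is a factor of an open subset of $Y$, so it is empty or irreducible. The case $Y=\sB$ of 1) shows that $\bO^w\cap\bO_u$ is dense in $\sB^w\cap\bO_u$. Now 1) gives the density assertion over each $U_u$. The proof is symmetric in $N^\pm$.
\end{proof}

\subsection{Frobenius splittings}\label{frob}

Let $\mathsf{char}\,\bK=p>0$. A splitting of $Y$ is an additive map $\phi:\cO_Y\to\cO_Y$ with $\phi(a^pb)=a\phi(b)$ and $\phi(1)=1$. A closed subscheme is compatible if $\phi$ preserves its ideal. Compatible subschemes are reduced. Their components, finite unions and scheme-theoretic intersections are compatible, and compatibility of a closed subset can be tested at its generic points \cite[\S1.1--1.2]{BK05}. Splittings extend to \'etale covers, where preimages of compatible subschemes remain compatible.

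\begin{thm}[{Kato \cite[Corollary 2.12 and its proof]{Kat20}, based on \cite{Mat88,KS14}}]
The scheme $\sB$ has a splitting $\sigma$ compatible with all $\sB_v$ and $\sB^w$.
\end{thm}

For a rational top form $\omega$ on a normal variety, put $\tau_\omega(f)=C(f\omega)/\omega$, where $C$ is the Cartier operator. Then $\tau_{\omega/h}=\tau_\omega(h^{p-1}\,\cdot\,)$. Let $a$ be the order of $\omega$ along a prime divisor $D$. The map $\tau_\omega$ preserves the local ring of $D$ if and only if $a\le0$. It also preserves the maximal ideal if and only if $a\le-1$, and it has values in that ideal if $a\le-2$ \cite[\S1.3]{BK05}.

We use the following standard facts \cite{HH89,ST12}. Strongly $F$-regular schemes are normal and Cohen--Macaulay. Strong $F$-regularity is \'etale local, and holds for a product of varieties if and only if it holds for both factors. On a split affine variety, the locus where it fails is closed, and its ideal is preserved by every $p^{-1}$-linear map.

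\begin{lem}\label{descent}
Let $Y$ be normal of finite type with a splitting $\phi$, and let $h$ be a section of a line bundle whose zero set is a union of compatible prime divisors. Let $Y'\subset Y$ be compatible. If $Y'_h$ is dense in $Y'$ and strongly $F$-regular, then $Y'$ is strongly $F$-regular. If moreover $Y'_h$ is an affine variety, then $Y'$ is globally $F$-regular.
\end{lem}

\begin{proof}
For a uniformizer $t$ at a compatible prime divisor we have $\phi^n(t^{1-p^n}\cO)=t^{-1}\phi^n(t\cO)\subset\cO$. By normality, $\phi^n(h^{-1}\,\cdot\,)$ is regular for $n\gg0$. It preserves the ideal of $Y'$, since it does so on $Y_h$, and it sends $h$ to $1$. Thus $Y'$ is split along $h$. The assertions are now the criteria \cite[Theorem 3.3]{HH89} and \cite[Theorem 3.9]{SS10}.
\end{proof}

\section{Quasi-map spaces of Kac--Moody groups}

\subsection{Drinfeld--Pl\"ucker data}

A point of $\sQ^\DP(\beta)$ is a collection $\xi=(\xi_i)$ of nonzero $\widehat L_i$-valued sections of $\cO_{\P^1}(d_i)$, each taken up to a scalar, that satisfies the equations of $\sB$. It has a defect of color $i$ at $c$ if $\xi_i(c)=0$. Dividing out the defects gives a map $\bar\xi:\P^1\to\sB$. We call a datum without defects a map.

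Let $Z^\DP(\beta)$ be the reduced affine scheme of based data, that is, those with $\xi_i=z^{d_i}\bv_i+(\text{lower powers of }z)$. Put $M=\sM(\beta)\cap Z^\DP(\beta)$. Let $q_i(z)$ and $r_i(z)$ be the coefficients of $\bv_i$ and $\mathsf f_i\bv_i$ in $\xi_i$. Thus $q_i$ is monic of degree $d_i$, and $\deg r_i<d_i$. Let $\A^\beta$ be the affine space of all $(q_i)$, and $X$ that of all $(q_i,r_i)$. Let $X^\circ\subset X$ be the open set where the $q_i$ are pairwise coprime.

\begin{lem}[cf. \cite{FM99,BFG06}]\label{fact}
\begin{enumerate}
\item Over the set of $(q',q'')\in\A^{\beta'}\times\A^{\beta''}$ with $\prod q'_i$ and $\prod q''_i$ coprime, the \'etale pullback of $Z^\DP(\beta'+\beta'')$ is isomorphic to $Z^\DP(\beta')\times Z^\DP(\beta'')$. We have $r_i/q_i=r'_i/q'_i+r_i''/q_i''$. Where $\prod q''_k(c)\ne0$, the coordinates of $\xi_i(c)$ and of $\xi'_i(c)$ generate the same ideal.
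\item The map $Z^\DP(\beta)\to X$ is an isomorphism over $X^\circ$. There, $\xi_i(c)=0$ if and only if $q_i(c)=r_i(c)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S$ be a reduced ring, and let $N(q)$ be the group of $n\in N^-(S[z,1/\prod q_i])$ with $n(\infty)=1$. A based datum over $S$ with given $(q_i)$ is an element $n\in N(q)$ such that every $\xi_i=q_in\bv_i$ is polynomial.

Partial fractions and induction along a central series show that $N(q')\times N(q'')\to N(q'q'')$ is bijective, and likewise in the other order. Write $n=a''n'=a'n''$ with $a',n'\in N(q')$ and $a'',n''\in N(q'')$. As in Lemma \ref{prod}, the map $n\mapsto(n',n'')$ is bijective. We have $\xi_i=q_i''a''\cdot q_i'n'\bv_i$, and $q''_ia''$ is invertible away from the roots of $q''$. Together with the symmetric formula, this shows that $n$ is a based datum if and only if $n'$ and $n''$ are. The rest of 1) follows from the same formulas.

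By 1), assertion 2) reduces to $\beta=d\al_i^\vee$. Then $n\bv_k=\bv_k$ for $k\neq i$, so $n=\exp((r_i/q_i)\mathsf f_i)$ with $r_i$ arbitrary.
\end{proof}

\begin{lem}\label{cover}
The scheme $M$ is the union of the $N^+$-translates of $X^\circ$. It is smooth, irreducible, and dense in $Z^\DP(\beta)$.
\end{lem}

\begin{proof}
Let $\xi\in M$; we may extend the field to make it rational. Cover $\bar\xi(\P^1)$ by finitely many $U_u$, and let $P$ be the product of the corresponding varieties $N_u^+$. Consider the closed set of $(g,c)\in P\times\P^1$ with $g\bar\xi(c)\in\bigcup_{\ell(w)=2}\sB^w$. By Lemma \ref{prod}, it meets $N_u^+\times\{c\}$ in codimension $\ge2$ when $\bar\xi(c)\in U_u$. Since $P\times\P^1$ is smooth, its components that meet $\{1\}\times\P^1$ have codimension $\geq2$. Hence it does not dominate $P$.

For general $g$, the map $g\bar\xi$ therefore avoids all $\sB^{s_i}\cap\sB^{s_j}$ with $i\neq j$. It also sends the defect points of $\xi$ into $U_e$. Thus $g\xi\in X^\circ$. The sets $P\cdot X^\circ$ are open and irreducible, so $M$ is irreducible. Density follows by moving the defects of a datum apart.
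\end{proof}

Let $x_a$ $(a\in\Sigma_i)$ be the roots of $q_i$, and write $r_i/q_i=\sum_a y_a/(z-x_a)$. Put $\Sigma=\bigsqcup\Sigma_i$ and $\gS=\prod\mathrm{Aut}(\Sigma_i)$, so that $\bK(X)=\bK(x,y)^\gS$. For $a\in\Sigma_i$ and $b\in\Sigma_j$ with $i\ne j$, replace the coordinate $y_b$ by $y_b/(x_a-x_b)^{c_{ij}}$. Let $\nu_{ab}$ be the order of vanishing along $x_a=x_b$ in these new coordinates.

\begin{lem}\label{div}
The valuations of the prime divisors of $M$ outside $X^\circ$ are the restrictions of the $\nu_{ab}$.
\end{lem}

\begin{proof}
The components of the defect locus of $M$ are $N^+$-stable, so they meet $X^\circ$. Hence the generic point of a prime divisor outside $X^\circ$ is a map that meets some $\sB^{s_is_j}$. The based maps that meet $\sB^{s_is_j}$ form an irreducible set, by Lemma \ref{prod} 2) and translation in $z$. So there is at most one such divisor for each ordered pair $(i,j)$, and there is none unless $d_i,d_j>0$. We construct it in that case.

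The element $g=\exp\mathsf e_i$ replaces $q_i$ by $q_i+r_i$, and fixes $r_i$ and all $q_k$ with $k\ne i$. Let $\xi$ be general and $b\in\Sigma_k$ with $k\neq i$. Then $\xi(x_b)=n\exp(s\mathsf f_i)o_{s_k}$ with $n\in N^-_{s_i}$ and $s=r_i(x_b)/q_i(x_b)$. The group $SL(2,i)$ normalizes $N^-_{s_i}$, and $\mathsf f_k\bv_k$ is a highest weight vector of weight $c_{ik}$ for it. Therefore $g$ replaces $y_b$ by
\begin{equation}\label{action}
y_b\,\bigl((q_i+r_i)(x_b)/q_i(x_b)\bigr)^{c_{ik}}.
\end{equation}

Let $D$ be the image under $g$ of the prime divisor $\{\Res(q_i+r_i,q_j)=0\}$ of $X^\circ$. Its general member passes through $SL(2,i)\bO^{s_j}\cap\sB^{s_i}=\bO^{s_is_j}$, and has $x_a=x_b$ for exactly one pair $a\in\Sigma_i$, $b\in\Sigma_j$. The new coordinates of color $i$ and the old coordinates of the other colors are \'etale coordinates there. By (\ref{action}), the new $y_b$ is the old one times $(x_a-x_b)^{c_{ij}}$ times a unit, and the other $y$'s of colors $\ne i$ change by units. These units depend only on $q_i,r_i$ and the roots. Hence $D$ has valuation $\nu_{ab}$.
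\end{proof}

\subsection{The zastava space and the scheme $\sQ(\beta)$}\label{model}

By Lemmas \ref{cover} and \ref{div}, the ring $A(\beta):=\cO(M)$ is the normal domain
$$\{f\in\cO(X^\circ)\mid\nu_{ab}(f)\ge0\text{ for all }a,b\}.$$
It is $Q_+$-graded by $H$, with $y_a$ of degree $\al_i$ for $a\in\Sigma_i$.

Order $\tI$, and order $\Sigma$ so that the $\Sigma_i$ are consecutive intervals. Let $l_{ij}(k,k')$ be the length of $[c_{ji}(k-1),c_{ji}k]\cap[c_{ij}(k'-1),c_{ij}k']$. Take integers $\gamma_{i,1}\ge\gamma_{i,2}\ge\cdots\geq0$, almost all zero, and symmetric polynomials $g_{i,k}$ in $\gamma_{i,k}$ variables. We set
\begin{equation}\label{theta}
\Theta=\sum_{\Gamma}\prod_{i,k}\Bigl(g_{i,k}(x_{\Gamma_{i,k}})\prod_{a\in\Gamma_{i,k}}y_a\prod_{\substack{a,b\in\Gamma_{i,k}\\a<b}}(x_a-x_b)^2\Bigr)\prod_{\substack{i<j\\k,k'}}\prod_{\substack{a\in\Gamma_{i,k}\\b\in\Gamma_{j,k'}}}(x_a-x_b)^{-l_{ij}(k,k')}.
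\end{equation}
The sum runs over all families of subsets $\Gamma_{i,k}\subset\Sigma_i$ of size $\gamma_{i,k}$, and factors with $\gamma_{i,k}=0$ are omitted.

\begin{prop}\label{ring}
The ring $A(\beta)$ is finitely generated, and is spanned over $\cO(\A^\beta)$ by the elements $\Theta$. It has a $\Z$-form whose formation commutes with base change to fields.
\end{prop}

\begin{proof}
We first show that $\Theta\in A(\beta)$. The sums $\sum_{a\in\Sigma_i}y_ax_a^n$ lie in $\cO(X)$. By the Cauchy--Binet formula, a single bracket in (\ref{theta}), summed over $\Gamma_{i,k}$, is a determinant in these sums when $g_{i,k}$ is a Schur polynomial. Moreover, $\Res(q_i,q_j)/\prod_{a\in\Gamma,b\in\Gamma'}(x_a-x_b)$ is a universal polynomial in the coefficients of $q_i,q_j$ and the symmetric functions of $x_\Gamma$ and $x_{\Gamma'}$. Hence $\Theta\in\cO(X^\circ)$. A term of (\ref{theta}) that contains $y_a^my_b^n$ has a pole of order at most $\min(c_{ji}m,c_{ij}n)$ along $x_a=x_b$, for $a\in\Sigma_i$ and $b\in\Sigma_j$. So $\nu_{ab}(\Theta)\geq0$ and $\nu_{ba}(\Theta)\geq0$.

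For $\bm\in\Z_{\ge0}^\Sigma$, put $e_\bm=y^\bm\prod_{a<b}(x_a-x_b)^{\kappa_{ab}}$, where for $a\in\Sigma_i$ and $b\in\Sigma_j$
$$\kappa_{ab}=2\min(m_a,m_b)\quad(i=j),\qquad\kappa_{ab}=-\min(c_{ji}m_a,c_{ij}m_b)\quad(i\ne j).$$
View $f\in A(\beta)$ as a polynomial in $y$, and let $y^\bm$ be its lexicographically leading monomial. By symmetry, $\bm$ is weakly decreasing on each $\Sigma_i$. We claim that the leading term lies in $\bK[x]^{\gS_\bm}e_\bm$, where $\gS_\bm$ is the stabilizer of $\bm$.

For $i\ne j$, the required bound along $x_a=x_b$ follows from $\nu_{ab}(f),\nu_{ba}(f)\geq0$. Let $a<b$ have the same color, and put $t=x_a-x_b$. Over $\bK[x]_{(t)}$, the element $f$ is a polynomial in $y_a+y_b$, $ty_a$ and the remaining $y$'s. Consider its part that agrees with $y^\bm$ in the remaining $y$'s and has degree $m_a+m_b$ in $y_a,y_b$. By maximality and symmetry, this part is divisible by $(y_ay_b)^{m_b}$. Both $ty_a$ and $ty_b$ are primitive linear forms in $y_a+y_b$ and $ty_a$. By Gauss's lemma, the coefficient of $y^\bm$ is divisible by $t^{2m_b}$. This proves the claim.

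Conversely, take $\gamma_{i,k}=\#\{a\in\Sigma_i\mid m_a\ge k\}$. The leading term of $\Theta$ comes only from the initial segments $\Gamma_{i,k}$, and equals $\prod g_{i,k}(x_{\Gamma_{i,k}})e_\bm$. These terms span $\bK[x]^{\gS_\bm}e_\bm$ over $\cO(\A^\beta)$. Hence the $\Theta$ span $A(\beta)$, and the algebra of leading terms is $\bigoplus_\bm\bK[x]^{\gS_\bm}e_\bm$.

Subdivide the cone of weakly decreasing $\bm$ into finitely many rational cones, such that the $\kappa_{ab}$ are linear on each cone and $\gS_\bm$ is constant on its relative interior. On each cone we have $e_\bm e_{\bm'}=e_{\bm+\bm'}$. By Gordan's lemma the algebra of leading terms is finitely generated, and hence so is $A(\beta)$. Finally, the same argument works over $\Z$, and $\Z[x]^{\gS_\bm}$ is free over $\Z[x]^\gS$. This gives a basis over $\Z$ that specializes to a basis over every field.
\end{proof}

We set $\sZ=\sZ(\beta):=\Spec A(\beta)$. The inclusion $M\subset Z^\DP(\beta)$ factors through $\sZ$. This gives a dominant section of $\sZ\to Z^\DP(\beta)$ over $M$, so that map is an isomorphism over $M$. In particular, $M$ is of finite type. Since $\cO(M)=\cO(\sZ)$, the complement $\sZ\setminus M$ has codimension $\ge2$. Lemma \ref{fact} 1) respects $M$, and hence it holds for $\sZ$ by flat base change.

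Write $\Delta_u(c)$ for the section $\xi\mapsto\Delta_u(\xi(c))$ of $\cO(\rho)$, and similarly for $\Delta_{u,i}$ and $\Delta^j_u$. After moving $c$ to $\infty$, the open set $\{\Delta_u(c)\ne0\}$ of $\sQ^\DP(\beta)$ becomes $N_u\times Z^\DP(\beta)$, via $(n,\zeta)\mapsto n\dot u\zeta$. Thus $\jmath$ is quasi-compact, and $\sQ(\beta)$ is covered by the affine charts
$$\sU_{u,c}=\{\Delta_u(c)\ne0\}\cong N_u\times\sZ .$$
Any two charts meet, and their coordinate rings are Krull domains. So $\sQ(\beta)$ is integral and normal, and contains $\sM(\beta)$ with complement of codimension $\ge2$. It inherits the actions of $G$ and $\mathrm{Aut}\,\P^1$.

Let $D_c\subset\sQ(\beta)$ be the set of points with a defect at $c$. Evaluation gives a locally trivial fibration $\ev_c:\sQ(\beta)\setminus D_c\to\sB$ with fiber $\sZ$. Let $\partial$ be the closure of the defect locus of $\sM(\beta)$. It is a divisor, given on $X^\circ$ by $\prod\Res(q_i,r_i)=0$. The set $D_c$ has codimension $\ge2$: a prime divisor in it would be a component of $\partial$, and hence stable under $\mathrm{Aut}\,\P^1$.

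Lemma \ref{prod} gives the following observation, which we use repeatedly.
\begin{equation}\label{meets}
\begin{minipage}{0.82\textwidth}
A nonempty closed subset of $\sQ(\beta)$ that is stable under $N^+$ and under the translations of $z$ meets $\sU_{e,0}$.
\end{minipage}
\end{equation}

\begin{lem}\label{mono}
Suppose that $\xi\in\sQ(\beta)$ has a defect of exactly one color $j$ at $c$. On an \'etale neighbourhood of $\xi$ there is a function $h_0$ with $D_c\subset\{h_0=0\}\subset\partial$. In particular, $\xi\in\partial$.
\end{lem}

\begin{proof}
Choose a chart $\sU_{u,c'}\ni\xi$ with $\bar\xi(c)\in U_u$. Then $c$ is a root of $q_j$ only. Split off this root by Lemma \ref{fact}, with $\beta'\in\Z\al_j^\vee$, and take $h_0=\Res(q_j',r_j')$.
\end{proof}

\begin{prop}\label{add}
Multiplying $\xi_i$ by $z-c$ lifts to a finite morphism $m_i:\sQ(\beta-\al_i^\vee)\times\P^1\to\sQ(\beta)$. Its restriction $m_{i,c}$ to each $c\in\P^1$ is a closed immersion. The $m_{i,c}$ commute with one another, and $\partial=\bigcup_i\mathrm{Im}\,m_i$.
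\end{prop}

\begin{proof}
In a chart, the map sets $(x_a,y_a)=(c,0)$ for one $a\in\Sigma_i$. This sends each $\Theta$ to the element given by the same formula for $\beta-\al_i^\vee$. The map $\A^{\beta-\al_i^\vee}\times\A^1\to\A^\beta$ is finite, and is a closed immersion for fixed $c$. Proposition \ref{ring} now gives the first two assertions in each chart. The lifts glue and commute, since they do so over $\sM(\beta)$. The last assertion can also be checked over $\sM(\beta)$.
\end{proof}

We call a point \emph{plain} if it is obtained from a map by applying finitely many $m_{i,c}$. Exactly one plain point lies over each Drinfeld--Pl\"ucker datum. This completes the proof of Theorem \ref{A} 1) and 2).

\begin{rem}\label{example}
In type $A_1^{(1)}$ with $\beta=\al_0^\vee+\al_1^\vee$, we have
$$A(\beta)=\bK[x_0,x_1,y_0,y_1,s]/(y_0y_1-s(x_0-x_1)^2).$$
The ring $\cO(Z^\DP(\beta))$ is generated in degree one for the loop rotation, while $s$ has degree zero. Suppose that $\cO(Z^\DP(\beta))$ were Noetherian, and hence finitely generated. Since $Z^\DP(\beta)\setminus M$ is a line, $A(\beta)$ would be its normalization. Then $A(\beta)$ would be finite-dimensional in degree zero, which is false. Note also that $D_0\cap\sZ$ has the component $\{x_0=x_1=y_0=y_1=0\}$, which does not lie in $\partial=\{s=0\}$.
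\end{rem}

\subsection{The schemes $\sQ(\beta,v,w)$}\label{rich}

Let $\sG_c\subset\sQ(\beta)\times\sB$ be the closure of the graph of $\ev_c$. Over a chart it is $N_u\times\widehat\sZ$, where $\widehat\sZ$ is the blow-up of $\sZ$ along the product of the ideals generated by the coordinates of the $\xi_i(c)$. So $\sG_c\to\sQ(\beta)$ is proper. By Lemma \ref{prod} 2), the scheme $\sS^w$ is the image of the preimage of $\sB^w$ in $\sG_0$, and $\sS_v$ is the image of the preimage of $\sB_v$ in $\sG_\infty$. In particular,
$$\sS^w\setminus D_0=\ev_0^{-1}(\sB^w),\qquad\sS_v\setminus D_\infty=\ev_\infty^{-1}(\sB_v),\qquad\sS_e\setminus D_\infty=\sZ .$$

\begin{prop}\label{irr}
The scheme $\sS_v$ is a variety, and $\cO(\la)$ is ample on it for strictly dominant $\la$. If $\sQ(\beta,v,w)$ is nonempty, it is irreducible of dimension $2|\beta|+\ell(v)-\ell(w)$, and the maps $\xi$ with $\xi(0)\in\bO^w$ and $\xi(\infty)\in\bO_v$ are dense in it.
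\end{prop}

\begin{proof}
Over a chart, consider the $N_u$-equivariant projection $f:N_u\times\widehat\sZ\to\sB$ of $\sG_\infty$. For $u'\in W$ put $K=N_u\cap N_{u'}$. Both $f^{-1}(U_{u'})$ and $U_{u'}$ are $K$-equivariantly products of $K$ with a variety. So $f$ is of finite type, and $Y=f^{-1}(\sB_v)$ is of finite type over $\bK$. Finitely many coordinates of $N_u$ therefore embed $Y$ as a closed subscheme of $\A^n\times\widehat\sZ$. Thus $\cO(Y)$ is finite over $\cO(\A^n\times\sZ)$, and so is the coordinate ring of the image of $Y$. Hence $\sS_v$ is locally of finite type.

It contains $\bO_v\times\sZ$ as a dense open set. If it meets $\sU_{u,c}$ with $c\ne\infty$, then $\ell(u)\le2|\beta|+\ell(v)$ by Lemma \ref{prod} 1). A datum has at most $|\beta|$ defect points, so finitely many charts cover $\sS_v$. They are affine, and are non-vanishing loci of sections of $\cO(\la)$. This proves the first assertion.

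Put $\sG=\sG_0\times_{\sQ(\beta)}\sG_\infty$. In a chart $\sU_{u,c}$ with $c\neq0,\infty$, split off the roots at $0$ by Lemma \ref{fact}. The two ideals that we blow up then come from different factors. So $\sG$ is \'etale locally $N_u\times\widehat\sZ'\times\widehat\sZ''$. Hence the maps are dense in $\sG$, and $\sG$ is irreducible.

The set $\sQ(\beta,v,w)$ is the image of the preimage of $\sB^w\times\sB_v$ in $\sG$. Apply Lemma \ref{prod} 2) first with $N^+$ and $\sB^w$, and then with $N^-$ and $\sB_v$. This gives irreducibility and density. The dimension follows from the same lemma, applied to $\ev_0$ on $\sS_v\setminus D_0$.
\end{proof}

\section{Frobenius splitting of quasi-map spaces}

In this section $\mathsf{char}\,\bK=p>0$.

\subsection{The zastava space}

The forms $\omega=\bigwedge_a(dx_a\wedge d\log y_a)$ and $\Omega=\omega/\prod_ax_a$ are $\gS$-invariant, so they are rational forms on $\sZ$. We put $\psi=\tau_\omega$ and $\phi=\tau_\Omega$. Then $\phi(1)=1$ and $\phi=\psi(\prod_iq_i(0)^{p-1}\,\cdot\,)$.

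\begin{prop}\label{zas}
We have $\mathrm{div}\,\omega=-\partial$ on $\sZ$, so $\phi$ is a splitting compatible with $\partial$. The variety $\sZ$ is strongly $F$-regular.
\end{prop}

\begin{proof}
Let $V_i$ be the Vandermonde determinant of the roots of $q_i$. Up to sign, the Jacobian of $(q_i,r_i)$ with respect to $(x_a,y_a)_{a\in\Sigma_i}$ is $V_i^2$, and $\Res(q_i,r_i)=V_i^2\prod_{a\in\Sigma_i} y_a$. Hence $\omega=\pm\prod_idq_i\,dr_i/\Res(q_i,r_i)$ on $X^\circ$. Rescaling $y_b$ by a function of $x$ does not change $\omega$, so $\omega$ has order zero along each $\nu_{ab}$. This proves the first assertion.

We prove the second by induction on $|\beta|$. If only one color occurs, then $\sZ=X$. So let $d_i,d_j>0$ with $i\ne j$, and let $J$ be the ideal of the locus $Y$ where $\sZ$ is not strongly $F$-regular. By factorization and induction, all roots $x_a$ coincide on $Y$. The ideal $J'=J+(q_i(0))$ is preserved by $\phi$, so it is radical and contains $q_j(0)$. It follows that $\prod_kq_k(0)^{p-1}\in J+(q_i(0)^p)$. Applying $\psi$, which preserves $J$, we get $1\in J'$. Since $Y$ is stable under translations of $z$, it is empty.
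\end{proof}

\subsection{The splitting of $\sQ(\beta)$}

\begin{thm}\label{split}
The splitting $\sigma\otimes\phi$ of $\sU_{e,\infty}=U_e\times\sZ$ extends to a splitting $\Phi$ of $\sQ(\beta)$. It is compatible with $\partial$, $\sS_v$ and $\sS^w$, and $m_{i,c}^*\circ\Phi=\Phi\circ m_{i,c}^*$ for $c=0,\infty$.
\end{thm}

\begin{proof}
The charts $\sU_{u,\infty}$ with $\ell(u)\le1$ cover $\sQ(\beta)$ outside codimension two. So it suffices to extend $\Phi$ to $\sU_{u,\infty}\cong U_u\times\sZ$ for $u=s_i$.

On the smooth locus of $\ev_\infty$, the relative Cartier operator followed by $\sigma$ is an operator $C_\sigma$ on relative top forms. In every trivialization it is $\sigma\otimes C$. Let $\omega_e$ and $\omega_u$ be the relative forms given by $\omega$ in the two trivializations. Then $\Phi(f)=C_\sigma(f\Omega')/\Omega'$ with $\Omega'=\omega_e\Delta_e(\infty)/\Delta_e(0)$.

Both $\omega_e$ and $\omega_u$ have divisor $-\partial$, so their ratio is an $H$-invariant unit on $(U_e\cap U_u)\times\sZ$. The units there are scalar multiples of powers of $t=\Delta_e(\infty)/\Delta_u(\infty)$, which has nonzero weight. So the ratio is constant. With $h=\Delta_e(0)/\Delta_u(\infty)$, we obtain
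$$\Phi(f)=\mathrm{const}\cdot t^{-1}(\sigma\otimes\psi)(t\,h^{p-1}f)\qquad\text{on }U_u\times\sZ .$$
This is regular, because $\sigma$ preserves the ideal $(t)$.

Compatibility with $\partial$ and $\sS_v$ can be read off on $\sU_{e,\infty}$. The displayed formula shows that $\Phi$ preserves $(h)$, so each $\sS^{s_i}$ is compatible. An element $w$ of length $\ge2$ covers two distinct elements $w',w''$ in the Bruhat order, and $\sS^w$ is a component of $\sS^{w'}\cap\sS^{w''}$. By induction, every $\sS^w$ is compatible.

Finally, $\phi(g(x)y^\bm)=\tau_{\wedge d\log x}(g)\,y^{\bm/p}$, which we read as zero unless $p\mid\bm$. So $\phi$ commutes with setting $y_a=0$. This means that $m_i^*\circ\Phi=(\Phi\otimes\tau_{d\log c})\circ m_i^*$ on a dense open set, and hence everywhere. The splitting $\tau_{d\log c}$ of $\P^1$ is compatible with $0$ and $\infty$, which gives the last assertion.
\end{proof}

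Consequently, $\sQ(\beta,v,w)$ is reduced. We put $\sZ^w=\sZ\cap\sS^w$. If nonempty, it is a compatible subvariety of $\sZ$ of codimension $\ell(w)$, and it does not lie in $\partial\cup D_0$. We have, as sets,
\begin{equation}\label{bdry}
\sS^w\cap\{\Delta_w(0)=0\}=(\sS^w\cap D_0)\cup\bigcup_{u>w}\sS^u .
\end{equation}

\begin{prop}\label{defect}
The splitting $\Phi$ is compatible with $D_0$.
\end{prop}

\begin{proof}
By (\ref{meets}) with $0$ and $\infty$ exchanged, every component of $D_0$ meets $\sU_{e,\infty}$. So it suffices to show that $\phi$ is compatible with each component $D$ of $D_0\cap\sZ$.

Choose $w$ maximal with $D\subset\sZ^w$. Some prime divisor of $\sZ^w$ in $\{\Delta_w(0)=0\}$ contains $D$. By (\ref{bdry}) and maximality it lies in $D_0$, so it equals $D$. Thus $D$ is a divisor in $\sZ^w$, and $w\ne e$. Choose $j$ with $w'=ws_j<w$.

If the generic point of $D$ has only a defect of color $j$ at $0$, then $D\subset\partial$ by Lemma \ref{mono}. In that case $D$ is a component of $\sZ^w\cap\partial$.

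Otherwise $\Delta_w^j(0)$ vanishes on $D$. This section divides $\Delta_{w'}(0)$ and is nonzero on $\sZ^w$. Let $D'$ be a prime divisor of $\sZ^{w'}$ in its zero set that contains $D$. Since $\dim D'>\dim D$, we have $D'\not\subset D_0$. By (\ref{bdry}), $D'=\sZ^{w''}$ with $w''\ne w$. Hence $D$ is a component of $\sZ^w\cap\sZ^{w''}$. In both cases $D$ is compatible.
\end{proof}

\section{Normality of Richardson varieties}

We keep $\mathsf{char}\,\bK=p>0$ until the last part of \S\ref{end}.

\subsection{The condition at $0$}

\begin{lem}\label{step}
Let $Y$ be a normal split variety with a morphism to $\sQ(\beta)$, and let $h=\Delta_u^j(c)$. Assume that every prime divisor of $Y$ over $\partial\cup\{h=0\}$ is compatible. Let $Y'\subset Y$ be a compatible subvariety that does not lie over $\partial\cup\{h=0\}$. If $Y'_h$ is strongly $F$-regular away from $D_c$, then $Y'$ is strongly $F$-regular.
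\end{lem}

\begin{proof}
A point of $Y'_h$ over $D_c$ has only a defect of color $j$ at $c$. Apply Lemma \ref{descent} on an \'etale neighbourhood of it, with the function $h_0$ of Lemma \ref{mono}. This shows that $Y'_h$ is strongly $F$-regular. Now apply Lemma \ref{descent} with $h$.
\end{proof}

\begin{prop}\label{zero}
If an $N^+$-stable open set $Y\subset\sS_v$ is strongly $F$-regular, then so is $Y^w=Y\cap\sS^w$ for every $w$. In particular, $\sZ^w$ is normal.
\end{prop}

\begin{proof}
We use induction on $\ell(w)$. Let $w'=ws_j<w$ and $h=\Delta_w^j(0)$. By Proposition \ref{irr}, a nonempty $Y^w$ is a variety that does not lie in $\partial\cup\{h=0\}$. By (\ref{bdry}), Theorem \ref{split} and Proposition \ref{defect}, the prime divisors of $Y^{w'}$ in $\partial\cup\{h=0\}$ are compatible. By (\ref{partial}), we have $Y^w_h\setminus D_0=Y\cap\ev_0^{-1}(\bO^w)$. This is a factor of an open subset of $Y$ by Lemma \ref{prod} 1). So Lemma \ref{step} applies to $Y^w\subset Y^{w'}$. The last assertion is the case $Y=\sZ$.
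\end{proof}

\subsection{The condition at $\infty$}

Let $\wt\sS_v$ be the normalization of $\sS_v$. The normalization map is an isomorphism away from $D_\infty$, because $\sB_v$ and $\sZ$ are normal.

\begin{prop}\label{pole}
The form $\Omega$ has a simple pole along every prime divisor of $\wt\sS_e$ outside $\sZ$.
\end{prop}

\begin{proof}
Let $\pi:\wt\sZ\to\sZ$ be the normalized closure of the graph of $\ev_0$, with its projection $f:\wt\sZ\to\sB$. We first show that $\Omega$ has a simple pole along each prime divisor $E\subset\wt\sZ$ over $D_0$. Such an $E$ is $N^+$-stable.

Put $D=\pi(E)$. Choose $w$ maximal such that the generic fiber of $E\to D$ meets $F=f^{-1}(\bO^w)$. The intersection of this fiber with $f^{-1}(\sB^w)$ is proper, and it is finite over the affine scheme $\bO^w$. So it is finite.

By Lemma \ref{prod}, we have $f^{-1}(U_w)=\bO_w\times F$, and $E$ becomes $\bO_w\times E^w$ for a prime divisor $E^w$ of the normal variety $F$. The map $F\to\sZ^w$ is birational, and $E^w\to D$ is dominant and generically finite. Hence $D$ is a divisor in $\sZ^w$. It is a component of $\sZ^w\cap D_0$, so it is compatible. Since $\sZ^w$ is normal, the local rings of $F$ at $E^w$ and of $\sZ^w$ at $D$ coincide.

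The divisor $\mathrm{div}\,\Omega+f^*\mathrm{div}\,\Delta_e$ is supported on $N^+$-stable prime divisors. Near the generic point of $\{o_w\}\times E^w$ we can therefore write
$$\Omega=\epsilon\,t^a\,\omega_1\wedge\omega_2 .$$
Here $\omega_1$ is a rational form on $\bO_w$, $\omega_2$ generates the top forms of $F$ at $E^w$, $t$ is a uniformizer at $E^w$, $\epsilon$ is a unit, and $a=\mathrm{ord}_E\,\Omega$. Thus $\phi=(\tau_{\omega_1}\otimes\tau_{\omega_2})((\epsilon t^a)^{1-p}\,\cdot\,)$.

Since $\phi$ is compatible with $\{o_w\}\times F$ at its generic point, $\tau_{\omega_1}$ preserves the ideal of $o_w$. So the induced splitting of $\sZ^w$ is a constant multiple of the trace map of the form $\epsilon|_F\,t^a\omega_2$. It is a splitting compatible with $D$, and hence $a=-1$ by \S\ref{frob}.

Now let $E'$ be a prime divisor of $\wt\sS_e$ outside $\sZ$. The normalization $\wt\sG_\infty$ of $\sG_\infty$ is $N^-\times\wt\sS_e$ over $U_e$, so $E'$ gives a prime divisor of $\wt\sG_\infty$. By (\ref{meets}), this divisor meets the preimage of $\sU_{e,0}$. The involution $\iota:z\mapsto z^{-1}$ identifies that preimage with $N^-\times\wt\sZ$, and our divisor with some $N^-\times E$.

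The involution acts on the field $\bK(\sZ)$ of $N^-$-invariant rational functions on $\sQ(\beta)$. Since $N^-$ changes $r_i/q_i$ only by additive constants, the action is
\begin{equation}\label{iota}
x_a\mapsto x_a^{-1},\qquad y_a\mapsto-x_a^{-2}y_a .
\end{equation}
It preserves $\Omega$ up to sign. Hence $\mathrm{ord}_{E'}\,\Omega=\mathrm{ord}_E\,\Omega=-1$.
\end{proof}

\begin{prop}\label{chain}
The splitting of $\sS_v$ extends to $\wt\sS_v$, compatibly with every prime divisor over $\partial\cup\{\Delta_v(\infty)=0\}$. The variety $\wt\sS_v$ is strongly $F$-regular. If $v'=vs_j>v$, the inclusion $\sS_v\subset\sS_{v'}$ lifts to a closed immersion $\wt\sS_v\to\wt\sS_{v'}$.
\end{prop}

\begin{proof}
Away from $D_\infty$, the first assertion follows from Theorem \ref{split}. The preimage of $\sB_v$ in $\wt\sG_\infty$ is a locally trivial fibration over $\sB_v$ with fiber $\wt\sS_e$, and it is proper and birational over $\wt\sS_v$. So a prime divisor of $\wt\sS_v$ over $D_\infty$ has the same local ring as a divisor $(\sB_v\cap U_e)\times E'$ of $(\sB_v\cap U_e)\times\wt\sS_e$. By Proposition \ref{pole}, the map $\sigma\otimes\phi$ preserves this ring and its maximal ideal. This proves the first assertion.

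The second follows from Lemma \ref{descent} with $h=\Delta_v(\infty)$, whose non-vanishing locus is $\bO_v\times\sZ$.

For the third, let $Y'\subset\wt\sS_{v'}$ be the closure of $\sS_v\setminus D_\infty$, and put $h=\Delta_v^j(\infty)$. This section divides $\Delta_{v'}(\infty)$. By (\ref{partial}), the part of $Y'_h$ away from $D_\infty$ is $\bO_v\times\sZ$. Lemma \ref{step} shows that $Y'$ is normal. It is finite and birational over $\sS_v$, so it is $\wt\sS_v$.
\end{proof}

\begin{thm}\label{infty}
The variety $\sS_v$ is normal, and hence strongly $F$-regular.
\end{thm}

\begin{proof}
By (\ref{meets}), it suffices to prove normality on $\sU_{e,0}$. Let $\cR$ be the coordinate ring of this chart, $\cR_v$ that of $\sS_v\cap\sU_{e,0}$, and $\wt\cR_v$ the normalization of $\cR_v$. They are graded by $H$. We write $v\preceq v'$ if $\ell(v')=\ell(v)+\ell(v^{-1}v')$. In that case Proposition \ref{chain} gives a graded surjection $\wt\cR_{v'}\to\wt\cR_v$. The elements $v'\succeq v$ are cofinal in the Bruhat order, as one sees by taking Demazure products.

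Let $f\in\wt\cR_v$ have weight $\mu$, and put $t=\Delta_e(\infty)/\Delta_e(0)$, which has weight zero. With $A^\circ=A(\beta)[1/\prod q_i(0)]$, we have
$$\cR[t^{-1}]=\cO(U_e)\otimes A^\circ,\qquad\wt\cR_{v'}[t^{-1}]=\cO(U_e\cap\sB_{v'})\otimes A^\circ .$$
All factors are $Q_+$-graded, $\cO(U_e)$ has finite-dimensional weight spaces, and $\bigcup\sB_{v'}$ is dense. So there is $v_1\succeq v$ such that $\cR[t^{-1}]\to\wt\cR_{v'}[t^{-1}]$ is bijective in weight $\mu$ for all $v'\succeq v_1$.

Lift $f$ to $f_1\in\wt\cR_{v_1}$ of weight $\mu$, and let $g\in\cR[t^{-1}]$ be the corresponding element. For $v'\succeq v_1$, every lift of $f_1$ to $\wt\cR_{v'}$ of weight $\mu$ equals the restriction of $g$. Hence $g$ restricts to a regular function on $\ev_\infty^{-1}(\sB_{v'})\cap\sU_{e,0}$.

Let $n\geq0$ be minimal with $t^ng\in\cR$, and suppose that $n>0$. Then $t^ng$ vanishes on $\ev_\infty^{-1}(\sB_{v'}\cap\sB^{s_i})$ for all $i$ and all $v'\succeq v_1$. By Lemma \ref{prod}, the union of the $\sB_{v'}\cap\sB^{s_i}$ is dense in $\sB^{s_i}$. Since $D_\infty$ has codimension $\ge2$, the function $t^ng$ vanishes on the whole divisor of $t$, and this divisor is reduced. As $\cR$ is a Krull domain, $t$ divides $t^ng$, a contradiction. Therefore $g\in\cR$ and $f\in\cR_v$.
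\end{proof}

\subsection{Proof of Theorem \ref{B}}\label{end}

Let $\mathsf{char}\,\bK>0$. Parts 1) and 2) follow from Theorem \ref{split} and Proposition \ref{irr}. By Theorem \ref{infty} and Proposition \ref{zero}, the variety $\sQ(\beta,v,w)$ is strongly $F$-regular. On it, the zero set of $\Delta_w(0)$ is compatible by (\ref{bdry}) and Proposition \ref{defect}, and that of $\Delta_v(\infty)$ is compatible by Proposition \ref{chain}. The complement of their union is affine. Lemma \ref{descent} gives global $F$-regularity.

In characteristic zero we spread out. Lemma \ref{fact} 2) holds over $\Z$, so by Proposition \ref{ring} the charts $\sU_{u,c}$ with $c\in\Z$ and their universal data are defined over $\Z$, compatibly with base change. In such a chart, $\sS^w$ is the product of $N_u^-$ with the image of a closed subscheme of $N_u^+\times\widehat\sZ$. By the proof of Proposition \ref{irr}, which also works over $\Z$, the scheme $\sS_v$ is the image of a proper morphism between schemes of finite type.

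For schemes of finite type, blow-ups, reduced structures and proper images commute with reduction modulo almost all primes. Finitely many charts, independent of the characteristic, cover $\sS_v$. Their gluing maps spread out, and they specialize to the correct ones because they commute with the maps to $\sQ^\DP(\beta)$. Thus, for some $n$, there is a flat scheme of finite type over $\Z[1/n]$ whose geometric fibers are the schemes $\sQ(\beta,v,w)$.

Its closed geometric fibers are strongly $F$-regular. Hence its geometric generic fiber is reduced, normal and Cohen--Macaulay, and has rational singularities by \cite{Smi97}. Together with Proposition \ref{irr}, this proves the theorem. \hfill$\Box$

\section{Properness and cohomology vanishing}\label{proper}

In this section $\bK$ is arbitrary and the Cartan matrix is symmetrizable. We fix positive integers $\epsilon_i$ with $c_{ji}\epsilon_i=c_{ij}\epsilon_j$.

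\subsection{Global functions}

For $\gamma=\sum\gamma_i\al_i^\vee$ with $\gamma_i\geq0$, let $\Theta_\gamma$ be the element (\ref{theta}) with $g_{i,k}=1$, with $\gamma_{i,k}=\gamma_i$ for $k\le\epsilon_i$, and with $\gamma_{i,k}=0$ for $k>\epsilon_i$. We regard it as an $N^-$-invariant function on $\sU_{e,\infty}$. We have $m_i^*\Theta_\gamma=\Theta_\gamma$, and
$$\Theta_\beta=\pm\prod_i\Res(q_i,r_i)^{\epsilon_i}\prod_{i<j}\Res(q_i,q_j)^{-c_{ji}\epsilon_i}.$$
Since $\nu_{ab}(\Theta_\beta)=0$ for all $a,b$, the zero set of $\Theta_\beta$ on $\sZ$ is $\partial$ (cf. \cite{BF14}).

Call $\gamma$ \emph{antidominant} if $\gamma\ne0$ and $\langle\gamma,\al_i\rangle\le0$ for all $i$. In that case $\Theta_\gamma$ is regular on $\sQ(\beta)$. Indeed, using the $m_{i,c}$ we may assume that all $d_i>0$. The prime divisors outside $\sU_{e,\infty}$ are then the images under $\iota$ of the divisors $\{q_i(0)=0\}$. After the substitution (\ref{iota}), each $k$ with $a\in\Gamma_{i,k}$ contributes to a term of (\ref{theta}) a pole along $x_a=0$ of order
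$$2+2(\gamma_i-1)-\sum_{j\ne i}c_{ji}\gamma_j=\langle\gamma,\al_i\rangle\le0 .$$

Let $\sN(\beta)\subset\sQ(\beta)$ be the common zero set of all $(G\times\mathrm{Aut}\,\P^1)$-translates of the $\Theta_\gamma$ with $\gamma$ antidominant. Then $m_{i,c}^{-1}(\sN(\beta))=\sN(\beta-\al_i^\vee)$ and $\sN(0)=\sB$.

\begin{lem}\label{plain}
Every $\bK$-point of $\sN(\beta)$ is plain.
\end{lem}

\begin{proof}
We use induction on $|\beta|$. By Proposition \ref{add}, the points of $\sN(\beta)\cap\partial$ are plain. Suppose that $\xi\in\sN(\beta)\setminus\partial$ has a defect at $c$. After a translation by $G\times\mathrm{Aut}\,\P^1$, we have $\xi\in\sZ^\times:=\sZ\setminus\partial$. Since $\Theta_\beta(\xi)\ne0$, there is $i$ with $n=\langle\beta,\al_i\rangle>0$.

The open set $M^\times=M\setminus\partial$ consists of maps, and its complement in $\sZ^\times$ has codimension $\ge2$. Consider the homogeneous rank two bundle on $\sB$ with fiber $\langle\bv_i,\mathsf f_i\bv_i\rangle\subset\widehat L_i$ at $o_e$. Its pullback to $M^\times\times\P^1$, twisted by $\cO(d_i)$, is an extension of $\cO(n)$ by $\cO\xi_i$. The section $1$ of $\cO(n)$, which vanishes only at $\infty$, has a unique lift $\eta$ with $\eta(\infty)=0$. The coefficients of $\eta$ extend to $\sZ^\times$. The coefficient of $z^{2d_i-n}\,\bv_i\wedge\mathsf f_i\bv_i$ in $\xi_i\wedge\eta$ is a unit on $M^\times$, and hence on $\sZ^\times$.

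Since $SL(2,i)$ fixes $\bv_k$ for $k\ne i$, replacing $\xi_i$ by $s\xi_i+t\eta$ preserves the equations of $\sB$. We obtain a morphism $\sZ^\times\times\P^1\to\sQ^\DP(\beta)$. It sends $M^\times\times\P^1$ into $\sM(\beta)$, so it lifts to $\sQ(\beta)$ by normality. Let $\theta:\sZ^\times\to\sQ(\beta)$ be the member $s=0$. The points of $\theta(M^\times)$ have a defect at $\infty$ and nowhere else, so $\theta(\xi)\in\partial$. Global functions are constant on $\{\xi\}\times\P^1$, so $\theta(\xi)\in\sN(\beta)$. Hence $\theta(\xi)$ is plain.

By Lemma \ref{mono}, the point $\xi$ has a defect at $c$ of some color $k\neq i$, and so does $\theta(\xi)$. Thus $\theta(\xi)\in\mathrm{Im}\,m_{k,c}$. In a chart around $\theta(\xi)$, split off the roots at $c$ as a factor $\sZ(\beta')$. Shrink this \'etale neighbourhood so that $c$ is not a root of $q''$, and the original point $\infty$ is not a root of $q'$. The function $\Theta_{\beta'}$ vanishes at the general points of $\mathrm{Im}\,m_{k,c}$, and hence at $\theta(\xi)$. Its pullback under $\theta$ therefore vanishes on a set of codimension $\le1$, which meets $M^\times$. This gives a point of $\theta(M^\times)$ with a defect at a root of $q'$, a contradiction.
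\end{proof}

\begin{rem}\label{finite}
Let $G$ be a simple algebraic group. Then $\sQ^\DP(\beta)$ is a projective variety. The complement of $\sM(\beta)$ is covered by the images of the $\sQ(\beta-\al_i^\vee-\al_j^\vee)\times\P^1$, so it has codimension $\ge3$. Hence $\sQ(\beta)$ is the normalization of $\sQ^\DP(\beta)$. No $\gamma$ is antidominant, so the normalization map is bijective by Lemma \ref{plain}. If $\mathsf{char}\,\bK\ne2$, then $\sQ^\DP(\beta)$ is weakly normal by \cite[Theorem B]{Kat21}. This proves Theorem \ref{A} 3). The Richardson varieties of \cite{Kat21} are reduced and are the closures of their open parts, so they agree with ours up to relabelling by the longest element of $W$.
\end{rem}

\subsection{Proof of Theorem \ref{C}}

\begin{thm}\label{semiproj}
The variety $Y=\sS_v$ is projective over an affine variety.
\end{thm}

\begin{proof}
Let $T=H\times\Gm$, where $\Gm$ is the loop rotation. The $H$-fixed points of a chart form $\A^\beta$ and are plain, so $Y$ has finitely many $T$-fixed points. A one-parameter subgroup of $T$ contracts $Y\cap\sU_{e,0}$ to a fixed point $o$, which lies in $Y_0=Y\cap\sN(\beta)$. Choose global $T$-eigenfunctions $\varphi_1,\dots,\varphi_m$ on $Y$ with common zero set $Y_0$. They have positive degrees for this one-parameter subgroup.

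Embed $Y$ equivariantly in a projective space $\P^n$, and let $\overline Y\subset\P^n\times\A^m$ be the closure of the graph of $(\varphi_k)$. The ring $\cO(\overline Y)\subset\cO(Y\cap\sU_{e,0})$ is positively graded, so the fiber of $\overline Y$ over $0$ is connected. If $\overline Y\setminus Y$ is nonempty, it meets this fiber. It therefore suffices to show that $Y_0$ is proper.

Suppose that it is not. By (\ref{meets}), each component of $Y_0$ contains $o$. Let $Y_1$ be minimal among the non-proper $T$-stable closed subvarieties of $Y_0$ that contain a fixed point. If $\dim Y_1\ge2$, take a $T$-stable hyperplane section of $\overline Y_1$ through a fixed point of $Y_1$ and a fixed point of $\overline Y_1\setminus Y_1$. It is connected. In a chain of its components joining these two points, the first one that leaves $Y_1$ contains a fixed point of $Y_1$. This contradicts minimality.

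Thus $Y_1$ is the closure of a one-dimensional orbit $T\xi$, and $\xi$ is plain by Lemma \ref{plain}. Let $S\subset T$ be the subtorus of corank one that fixes $\xi$. If $H$ fixes $\bar\xi$, then $T\xi$ lies in an image of $(\P^1)^{|\beta|}$, so $Y_1$ is proper. Otherwise $T=HS$, and the defects of $\xi$ are at $0$ and $\infty$. By Proposition \ref{add}, the curve $Y_1$ is then isomorphic to the closure of $H\bar\xi$.

Suppose first that $\bar\xi$ is not constant. Then $S\to H$ is surjective, so $\bar\xi(\infty)=o_u$ for some $u$. Hence $\bar\xi$ lies in the translate of a zastava space by $\dot u$, and its orbit closure contains a fixed point with no defect at $\infty$. Likewise it contains a fixed point with no defect at $0$. These two points are distinct, so $Y_1$ is proper.

Suppose finally that $\bar\xi$ is constant. Its value is $go_u$, where $1\ne g\in N_u^-$ is centralized by the corank one subtorus $H'=S\cap H$ of $H$. If a real root is trivial on $H'$, then $H\bar\xi$ lies in a projective line, so $Y_1$ is proper.

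Otherwise, let $N_0$ be the centralizer of $H'$ in $N^-$. Then $\sB^{H'}$ is the disjoint union of the free $N_0$-orbits $U_x^{H'}=N_0o_x$, and $\sB_v^{H'}=\sB_v^H$. The fiber $F\subset\sB$ of $\sG_\infty$ over the $H$-fixed point $g^{-1}\xi$ is projective and $H$-stable. So each $F\cap N_0o_x$ is proper and affine, and is contained in $\{o_x\}$. Since $\xi\in\sS_v$, the set $gF\cap\sB_v$ is nonempty, and it contains an $H'$-fixed point $o_x$. Hence $g^{-1}o_x=o_x$, and $g=1$. Every case gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The first assertion follows from Theorem \ref{semiproj}. Let $\mathsf{char}\,\bK=p>0$. It suffices to change $v$ and $w$ one at a time. Take $h=\Delta_w(0)$ if $w'=w$, and $h=\Delta_v(\infty)$ if $v'=v$. Let $\mathcal J$ be the structure sheaf of $\sQ(\beta,v,w)$, or the ideal of a nonempty $\sQ(\beta,v',w')$ in it.

The section $h$ is nonzero on $\sQ(\beta,v',w')$, and its zero set is compatible by \S\ref{end}. As in Lemma \ref{descent}, the map $\Phi^n(h^{-1}\,\cdot\,)$ exhibits $H^k(\mathcal J(\la))$ as a direct summand of $H^k(\mathcal J(p^n\la+\rho))$ for $n\gg0$. By $\Phi$, the latter embeds in $H^k(\mathcal J(p^l(p^n\la+\rho)))$ for all $l$. Since $\cO(p^n\la+\rho)$ is ample, this vanishes for $k>0$ and $l\gg0$. Both assertions follow.

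In characteristic zero, the projective morphism spreads out together with the models of \S\ref{end}. The cohomology groups are finite modules over its affine base, and their formation commutes with reduction modulo almost all primes. So the vanishing carries over.
\end{proof}

\end{document}
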